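\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PWM}{\mathtt{PWM}}

\begin{document}

\title{Long-Term Memory for Adversarial Bandits\\ Based on Popularity Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A recommender picks one of $K$ items in each of $T$ rounds and sees only the loss of that item. It is compared with any sequence of items that consists of $S$ constant segments and uses only $r$ distinct items. Under full information, this is the long-term memory problem of Bousquet and Warmuth. Under bandit feedback, the standard regret bound is of order $\sqrt{SKT}$, however small $r$ is, and the improvements known to us need sparse or stochastic losses. In this paper, we determine the minimax regret for arbitrary losses fixed in advance: for $2\le r\le\min\{S,K\}$, it is $\min\{T,\sqrt{r(S+K)T}\}$ up to a factor $O(\log^7T)$. The upper bound is attained by a polynomial time algorithm, named Popularity With Memory ($\PWM$), which draws short lists of candidates in proportion to past votes. The same bound holds when the rounds belong to many users who arrive in an arbitrary order, with no similarity assumed amongst them. We also show that the losses must be fixed in advance: an adaptive adversary can force regret of order $S^{1/4}\sqrt{KT}$ even for $r=2$.
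\end{abstract}

\section{Introduction}
The best item to recommend changes over time and from user to user, but the same few items often return. A recommender that remembers them should not have to search the whole catalog after every change. This is well understood when the losses of all items are revealed in every round. It is much less clear when only the recommended item is rated, because the recommender must then pay to find out which items are worth remembering. Below we review what is known and then describe our results.

\subsection{Prior Work and Our Goals}
Suppose the benchmark has $S$ segments and uses $r$ out of $K$ items. With full information, Bousquet and Warmuth \cite{BW}, answering a question of Freund, obtained regret $O(\sqrt{T(S\log T+r\log K)})$. Thus the cost of the catalog is paid $r$ times and not $S$ times. See \cite{KAW} for a Bayesian explanation, and \cite{HPT} for a version with several tasks.

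With bandit feedback, the algorithm Exp3.S of \cite{ACFS} has regret $\tilde O(\sqrt{SKT})$, where $\tilde O$ hides logarithmic factors. Feeding importance weighted losses to the method of \cite{BW} improves only the logarithms. The two works closest to ours go further under restrictions.
\begin{itemize}
\item Zheng, Luo, Diakonikolas and Wang \cite{ZLDW} study long-term memory for adversarial bandits. Their improvement requires sparse loss vectors, and their bound grows like $T^{2/3}$.
\item Azizi et al.\ \cite{Azizi} consider a sequence of stochastic bandit tasks with a small set of good arms. Their general bound for known task boundaries has a term that is linear in the task length. They obtain a better rate when the best arm of each task is identifiable.
\end{itemize}
A related line of work assumes that users fall into groups with identical preferences. Awerbuch and Kleinberg \cite{AK} treat synchronous users with adversarial losses, and also allow dishonest users. For stochastic losses and $S$ users in $r$ groups, Lee et al.\ \cite{Lee} obtain regret $\tilde O(\sqrt{r^3(S+K)T})$, and the recent preprint \cite{LZ} addresses the optimal regret in that model. We know of no earlier bound for arbitrary losses that grows like $\sqrt T$ and in which $S$ and $K$ add instead of multiply, even for $r=2$. Our goal is to find the minimax rate.

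Our method resembles the collaborative filter of Barman and Dabeer \cite{BD}. They observed that one good recommendation does not require an estimate of the rating matrix. It is enough to count favorable votes, and the analysis then concerns only the best of many candidates. In the adversarial setting, our algorithm keeps one vote count per item, and its analysis rests on the best item in a list drawn according to these counts. Unlike \cite{BD}, we cannot identify similar users, since there may be none. Instead, an item earns a vote when it is seen to beat the recommender.

Several ideas are borrowed. Raising the weight of whatever beats a random sample goes back to Clarkson \cite{Clarkson}. Our basic learner combines multiple learning rates \cite{GSV}, weight sharing \cite{HW} and implicit exploration \cite{Neu}, and its unequal guarantees for different items are in the spirit of \cite{Lattimore}. Dyadic windows are used in \cite{DGS}, and random tests at many scales in \cite{AGO}. Random pools of candidates, and a gap between oblivious and adaptive adversaries, also appear in learning with limited storage \cite{PR}.

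\subsection{Organization and Summary of Results}
We describe the algorithm in Section \ref{sec:algo}. In Section \ref{sec:analysis}, we define the benchmark and state the following results.
\begin{itemize}
\item For losses fixed in advance, $\PWM$ has regret $O(\sqrt{r(S+K)T}\log^7T)$ (Theorem \ref{thm:upper}). This holds for one user, and also for many users who share the $r$ items.
\item No algorithm can improve on this by more than the logarithmic factor (Theorem \ref{thm:lower}).
\item If the losses may depend on past recommendations, then this rate is not achievable (Theorem \ref{thm:adaptive}).
\end{itemize}
Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3} contain the proofs, and Section \ref{sec:con} lists what remains open. Two concentration lemmas are proved in the Appendix.

\section{The Algorithm}
\label{sec:algo}
In round $t$ a user $i_t$ arrives. We recommend an item $Y_t\in[K]=\{1,\dots,K\}$ and observe its loss $\ell_t(Y_t)\in[0,1]$. A reader interested in the classical problem may assume that there is only one user.

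\subsection{Parameters, Windows and Learners}
The inputs are $T\ge2$, $K$, $S$ and $r$. Let
\[
\Lambda=\lceil20\ln T\rceil,\qquad b=288\,r\Lambda^7 .
\]
Let $G$ be the smallest power of two that is at least $\Lambda^5\sqrt{rT/(S+K)}$. Let $\tau$ be the largest power of two that is at most $G^2/(10^4b\Lambda^3)$. If $\tau<G$, we recommend arbitrary items; we shall see that the regret bound is then trivial. From here on $\tau\ge G$.

For each power of two $m\in[1,\tau]$, split the visits of each user into consecutive groups of $m$. We call these groups {\it windows}, and we call the windows of length $\tau$ {\it blocks}. The last window of a user may be left incomplete.

A {\it channel} is a pair $(m,h)$ of powers of two with $G\le h\le m\le\tau$. It has $n_h=bh/G$ {\it slots}, each of {\it scale} $h$. A {\it trial} is a pair $(I,h)$, where $I$ is a window of length $m$ and $(m,h)$ is a channel. We write $|I|=m$ even if $I$ is left incomplete. The purpose of the trial is to look for items that beat us by about $h$ on $I$.

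Each user has two {\it learners}, called the base learner and the second learner. Each learner has its own copy of the slots of all the channels, and each of these slots holds an item. The second learner has one extra slot, of scale $G$, which recommends a fresh draw from the distribution of the base learner.

A slot $j$ of scale $h$ has rate $\eta_j=32\Lambda/h$ and a weight $w_j$, initially 1. When a learner is asked to act, it picks slot $j$ with probability $p_j=\eta_jw_j/\sum_{j'}\eta_{j'}w_{j'}$ and recommends the item of that slot. After every visit of its user, the learner sets
\[
\hat\ell_j=\frac{\ell_t(Y_t)}{p_j/3+2\eta_j}\quad\text{if it was asked to act and picked }j,\qquad \hat\ell_j=0\quad\text{otherwise},
\]
and updates
\begin{equation}
\label{eq:update}
w_j\leftarrow w_j\bigl(1+\eta_j(\hat m-\hat\ell_j)\bigr)+1,\qquad\text{where }\hat m=\sum_{j'}p_{j'}\hat\ell_{j'} .
\end{equation}

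\subsection{The $\PWM$ Algorithm}
All users share the counts $c_y$, $y\in[K]$, which are initially 1. Each slot of a channel $(m,h)$ also hosts a {\it test}, with sampling probability $\rho_{m,h}=144\Lambda m/h^2$.

\begin{center}
\fbox{\parbox{0.93\linewidth}{
$\PWM$, in a round of user $i$:
\begin{enumerate}
\item ({\bf Draw lists by popularity}) For each trial $(I,h)$ of user $i$ that starts now, let $q^I(y)=c_y/\sum_{y'}c_{y'}$. Draw three independent lists, each of $n_h$ i.i.d.\ items from $q^I$. For the duration of $I$, the first two lists fill the slots of this channel in the base learner and the second learner. Each item of the third list starts a test with score 0.
\item ({\bf Recommend}) Give the round to the base learner with probability $1/3$, to the second learner with probability $1/3$, and to each current test of user $i$ with its probability $\rho=\rho_{m,h}$. With the remaining probability, the round is idle.
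\begin{itemize}
\item A learner that gets the round acts as described above.
\item A running test of item $y$ tosses a fair coin. On heads, it recommends a draw from the distribution of the base learner and adds $2\ell_t(Y_t)/\rho$ to its score. On tails, it recommends $y$ and subtracts $2\ell_t(Y_t)/\rho$. The test stops once its score is below $-2\Lambda h$.
\item If the round is idle or goes to a stopped test, recommend a draw from the distribution of the base learner and ignore the loss.
\end{itemize}
Update both learners of user $i$ by \eqref{eq:update}.
\item ({\bf Vote}) For each trial $(I,h)$ that is completed now, and each item $y$ that has a test in this trial which is still running with score at least $3h/4$, add 1 to $c_y$.
\end{enumerate}}}
\end{center}

Step 2 is well defined, since the tests together have probability at most
\[
\sum_{(m,h)}n_h\rho_{m,h}\le\frac{144\Lambda b}{G}\cdot2\tau\cdot\frac2G\le\frac13 .
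\]
A learner has at most $T$ slots (see \eqref{eq:sizes} below), so the algorithm runs in polynomial time.

\section{Analysis of the $\PWM$ Algorithm}
\label{sec:analysis}
{\bf Notation:} An {\it interval} is a set of consecutive visits of one user. Given all that precedes Step 2 of round $t$, let $\mu_t$ and $\nu_t$ be the mean losses of a recommendation by the base learner and by the second learner of user $i_t$. For an interval $J$ and an item $y$, define
\[
L_J(y)=\sum_{t\in J}\ell_t(y),\qquad X_J(y)=\sum_{t\in J}\bigl(\mu_t-\ell_t(y)\bigr).
\]
Thus $X_J(y)$ is the amount by which $y$ beats the base learner on $J$. All constants in $O(\cdot)$ are absolute.

\subsection{The Model}
The users $i_1,\dots,i_T$ and the loss vectors $\ell_1,\dots,\ell_T\in[0,1]^K$ are arbitrary, but they are fixed before the first round. Random sequences that do not depend on the recommender are covered by conditioning on them.

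A {\it benchmark} is a sequence $u=(u_1,\dots,u_T)$ of items. A {\it segment} of $u$ is a maximal interval on which $u$ is constant, so every user who appears contributes at least one segment. Let $\mathcal U(S,r)$ be the set of benchmarks that have at most $S$ segments and use at most $r$ distinct items. The regret is
\[
R(u)=\E\sum_{t=1}^T\bigl(\ell_t(Y_t)-\ell_t(u_t)\bigr).
\]
The recommender knows neither the $r$ items nor the times at which $u$ changes. We do not assume that $u_t$ is the best item at any time.

\subsection{Main Results and Discussion}

\subsubsection{Losses Fixed in Advance}
\begin{theorem}[{\bf Achievability}]
\label{thm:upper}
For all sequences of users and losses, and all $u\in\mathcal U(S,r)$, the algorithm $\PWM$ satisfies
\[
R(u)=O\Bigl(\sqrt{r(S+K)T}\,\log^7T\Bigr).
\]
\end{theorem}

The proof is in Section \ref{sec:proof1}. The intuition, ignoring logarithms, is as follows.

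Suppose an item $y$ beats the base learner by $h\ge G$ on a window. It is tested there with probability about $n_hc_y/W$, where $W=\sum_{y'}c_{y'}$, and it then gets a vote. Since $n_h$ is proportional to $h$, we lose about $GW/(rc_y)$ to item $y$ per vote, whatever the value of $h$. The count $c_y$ grows with each vote, so these losses form a harmonic sum. Over the $r$ items of the benchmark, they total about $GW$.

The difficulty is that $W$ can be huge, because items outside the benchmark also collect votes. The second learner deals with this. The base learner follows the best item on its own list, so only a few items on a fresh list can beat it on any one window. The votes therefore come from many different windows, and on such windows the second learner often gains over the base learner. Its gain cancels the part of $GW$ that is due to votes, and only $GK$ remains. The segments cost $GS$ and the exploration costs $rT/G$. Our choice of $G$ balances these terms.

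\begin{theorem}[{\bf Converse}]
\label{thm:lower}
Suppose $2\le r\le\min\{S,K\}$ and $S\le T$. For any recommender, there are losses for a single user and a benchmark $u\in\mathcal U(S,r)$ such that
\[
R(u)\ge\frac1{60}\min\Bigl\{T,\sqrt{r(S+K)T}\Bigr\}.
\]
This remains true if each segment is presented as a new user.
\end{theorem}

The converse is a simple consequence of the lower bound in \cite{ACFS}. Together, the two theorems give the minimax rate.

\begin{corollary}
Under the conditions of Theorem \ref{thm:lower}, the minimax regret against $\mathcal U(S,r)$ equals $\min\{T,\sqrt{r(S+K)T}\}$ up to a factor $O(\log^7T)$.
\end{corollary}

For example, when $S=K$ and $r$ is constant, the rate is $\sqrt{KT}$, whereas Exp3.S gives $K\sqrt T$. Up to logarithms, tracking $K$ changes amongst a few unknown items costs no more than competing with one fixed item.

\begin{remark}
In the setting of \cite{Azizi}, there are $N$ tasks of length $m$. Taking $S=N$ and $T=Nm$ gives regret $\tilde O(N\sqrt{rm}+\sqrt{rKNm})$ against the best set of $r$ arms. We need no identifiability, no stationarity within a task, and no knowledge of the task boundaries.
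\end{remark}

\begin{remark}
With $S$ users, Theorem \ref{thm:upper} competes with every assignment of users to $r$ items. In particular, it covers users who form $r$ groups of identical taste, even if the tastes vary over time. We claim no priority for the stochastic case of that model; see \cite{Lee,LZ}.
\end{remark}

\subsubsection{Losses that Adapt to the Recommender}
Our proof uses the fact that the losses cannot react to the random lists. The next theorem shows that this assumption cannot be dropped.

\begin{theorem}[{\bf Adaptive losses}]
\label{thm:adaptive}
Suppose $K\ge80$ and $T\ge SK$, and that there is a single user. There is a randomized adversary that chooses $u\in\mathcal U(S,2)$ in advance, and chooses $\ell_t$ using $Y_1,\dots,Y_{t-1}$, such that every recommender has
\[
\E\sum_{t=1}^T\bigl(\ell_t(Y_t)-\ell_t(u_t)\bigr)\ge\frac1{150}\,S^{1/4}\sqrt{KT}.
\]
\end{theorem}

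For $S=K$, this exceeds $\sqrt{(S+K)T}$ by a factor of order $K^{1/4}$. The adversary simply hides the good item whenever the recommender starts to test it.

\section{Proof of Theorem \ref{thm:upper}}
\label{sec:p1}\label{sec:pro}\label{sec:proof1}
If $\tau<G$, then $G<10^4b\Lambda^3$. This gives $T=O(\Lambda^5\sqrt{r(S+K)T})$, and there is nothing to prove. So let $\tau\ge G$. The definitions then give
\begin{equation}
\label{eq:sizes}
10^4b\Lambda^3\le G\le\tau\le\frac{T}{S+K},\qquad n_h\le\frac{b\tau}{G}\le\frac{G}{10^4\Lambda^3}.
\end{equation}
There are fewer than $\Lambda^2$ channels. Hence a learner has at most $T$ slots, and there are at most $T^2$ trials and at most $T^2$ tests in all. An item gets at most $\Lambda^2$ votes in a round, so $c_y\le1+\Lambda^2T<2^{\Lambda}$.

Let $V$ be the total number of votes and let $W=K+V$. Let $B$ be the number of blocks that are started. There are at most $S$ users, so $B\le S+T/\tau$.

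A running test of $y$ that gets round $t$ has mean loss $\mu_t-\frac12(\mu_t-\ell_t(y))$. Therefore
\begin{equation}
\label{eq:split}
R(u)=\E\sum_t\bigl(\mu_t-\ell_t(u_t)\bigr)+\frac13\,\E\sum_t(\nu_t-\mu_t)+C_{test},
\end{equation}
where
\[
C_{test}=-\E\sum_{\text{tests}}\ \sum_{t:\text{ the test is running}}\frac\rho2\bigl(\mu_t-\ell_t(y)\bigr).
\]
Here $\rho$ and $y$ are the sampling probability and the item of the test, and the inner sum is over the visits of its user. We first study the three steps of the algorithm, and then bound the terms of \eqref{eq:split}.

\subsection{Analysis of Steps 1 and 2 of the Algorithm}

\begin{lemma}[{A learner tracks each slot}]
\label{lem:track}
Fix a learner, one of its slots, of scale $h$, and an interval $J$ of at most $\tau$ visits of its user. With probability at least $1-e^{-\Lambda}$, the sum over $J$ of the mean losses of the learner exceeds that of the slot by at most $h/8$.
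\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:track}.
\end{IEEEproof}

\begin{lemma}[{Tests are accurate and cheap}]
\label{lem:test}
Fix a test in a trial $(I,h)$, and let $y$ be its item. With probability at least $1-2e^{-\Lambda}$, after every prefix $J$ of $I$, up to and including the round in which the test stops, the score differs from $X_J(y)$ by less than $h/4$. Moreover, $C_{test}\le\Lambda GB$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:test}.
\end{IEEEproof}

For a complete trial $(I,h)$, define
\[
v_{I,h}=q^I\{y:X_I(y)>h/2\}.
\]
This is the total popularity of the items that beat the base learner by more than $h/2$.

\begin{lemma}[{Few items beat the base learner}]
\label{lem:few}
There is an event $\mathcal E$, with $Pr[\mathcal E]\ge1-T^{-14}$, on which the conclusion of Lemma \ref{lem:track} holds for all learners, slots and intervals, the scores of all tests are accurate as in Lemma \ref{lem:test}, and $n_hv_{I,h}\le\Lambda$ for all complete trials.
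\end{lemma}
\begin{IEEEproof}
Fix a complete trial, and condition on the history before its lists are drawn. Then $q^I$ is known. The numbers $L_I(y)$ are constants, because the users and the losses are fixed in advance. Note that $n_h\ge b>\Lambda$. Let $\theta$ be the least number with
\[
q^I\{y:L_I(y)\le\theta\}\ge\Lambda/n_h .
\]
With probability at least $1-e^{-\Lambda}$, the list of the base learner contains an item with $L_I(y)\le\theta$. If Lemma \ref{lem:track} holds for the slot of that item, then $\sum_{t\in I}\mu_t\le\theta+h/8$. Every item with $X_I(y)>h/2$ then has $L_I(y)<\theta$. By the minimality of $\theta$, these items have total popularity less than $\Lambda/n_h$.

There are at most $T^2$ intervals. A union bound over all the events above gives a failure probability of at most $5T^3e^{-\Lambda}\le T^{-14}$.
\end{IEEEproof}

Each random quantity to which we apply $\mathcal E$ below is $O(T^5)$. We therefore absorb the contribution of $\mathcal E^c$ in an additive $O(1)$.

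The next lemma is the reason for keeping the two learners and the tests apart.

\begin{lemma}[{The lists do not affect their own trial}]
\label{lem:indep}
Fix a complete trial $(I,h)$, and condition on the history before its lists are drawn. Then its second and third lists are independent of the collection formed by $(\mu_t)_{t\in I}$ and the counts at the beginning of the rounds of $I$.
\end{lemma}
\begin{IEEEproof}
Generate all the random choices of the algorithm from independent uniform variables, with separate variables for each list and for each choice in each round. The probabilities in Step 2 do not depend on the data, since a stopped test keeps its share of the rounds.

Now change the variables of the second and third lists of $(I,h)$, and keep all the others. The second list affects only the second learner and the items that it recommends. The third list affects only the scores of its own tests and the items recommended in their rounds, until the votes are cast at the end of $I$. No base learner and no other test uses the losses observed in any of those rounds. The users and the loss vectors do not change. Hence the collection in the statement is unchanged.
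\end{IEEEproof}

\subsection{The Votes Pay for Themselves}

\begin{lemma}[{Gain of the second learner}]
\label{lem:gain}
\[
\E\sum_t(\nu_t-\mu_t)\le\frac{GB}8-\frac{G\,\E V}{8\Lambda^3}+O(1).
\]
\end{lemma}
\begin{IEEEproof}
Let $Z=\sum n_hv_{I,h}$, where the sum is over the complete trials. On $\mathcal E$, a vote for $y$ in $(I,h)$ implies $X_I(y)>h/2$. By Lemma \ref{lem:indep}, the expected number of entries of third lists with this property is $\E Z$. Hence
\begin{equation}
\label{eq:VZ}
\E V\le\E Z+T^{-12}.
\end{equation}

Call a complete trial a {\it hit} if its second list contains an item with $X_I(y)>h/2$. Let $D$ be the number of hits. For $v\in[0,1]$ we have
\begin{equation}
\label{eq:hit}
1-(1-v)^n\ge\frac{nv}{1+nv},\qquad\text{which is at least }\frac{nv}{2\Lambda}\text{ if }nv\le\Lambda .
\end{equation}
By Lemmas \ref{lem:few} and \ref{lem:indep},
\begin{equation}
\label{eq:DZ}
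\E D\ge\frac{\E Z}{2\Lambda}-T^{-12}.
\end{equation}

Now suppose $\mathcal E$ occurs. Some channel $(m,h)$ has $D'\ge D/\Lambda^2$ hits, and their windows are disjoint. On each of these windows, Lemma \ref{lem:track} gives
\[
\sum_{t\in I}(\nu_t-\mu_t)\le-\frac h2+\frac h8\le-\frac{3G}8 .
\]
The remaining rounds form at most $B+D'$ intervals, each inside a block. On each of them we apply Lemma \ref{lem:track} to the extra slot of the second learner, whose mean loss is $\mu_t$. This bounds the sum of $\nu_t-\mu_t$ over the interval by $G/8$. Adding up,
\[
\sum_t(\nu_t-\mu_t)\le\frac{GB}8-\frac{GD'}4\le\frac{GB}8-\frac{GD}{4\Lambda^2}.
\]
Taking expectations and using \eqref{eq:VZ} and \eqref{eq:DZ} proves the lemma.
\end{IEEEproof}

\subsection{No Item Is Missed Too Often}

\begin{definition}[{Miss}]
A complete trial $(I,h)$ is a {\it miss} for the item $y$ if all of the following hold.
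\begin{enumerate}
\item[(a)] $X_I(y)\ge h$.
\item[(b)] $X_J(y)\ge-(2\Lambda-1)h$ for every prefix $J$ of $I$.
\item[(c)] For some integer $e$, we have $2^e\le c_y<2^{e+1}$ at the beginning of every round of $I$.
\item[(d)] $n_hq^I(y)\le\Lambda$.
\end{enumerate}
Let $\Gamma_y$ be the sum of the scales $h$ over all misses for $y$.
\end{definition}

\begin{lemma}[{Total size of the misses}]
\label{lem:miss}
For every item $y$,
\[
\E\Gamma_y\le\frac{6\Lambda^3G}{b}\,\E W+O(1).
\]
\end{lemma}
\begin{IEEEproof}
Fix a complete trial $(I,h)$. Let $A$ be the event that it is a miss for $y$, and let $A'$ be the event that $y$ is on its third list. By Lemma \ref{lem:indep}, these two events are independent given the history before the lists are drawn. Using (d), \eqref{eq:hit} and $n_h=bh/G$, we get
\begin{equation}
\label{eq:iw}
\E[h\mathbf 1_A]\le\E\left[\frac{2\Lambda h}{n_hq^I(y)}\mathbf 1_A\mathbf 1_{A'}\right]=\frac{2\Lambda G}{b}\,\E\left[\frac{\mathbf 1_A\mathbf 1_{A'}}{q^I(y)}\right].
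\end{equation}

Suppose $A$, $A'$ and $\mathcal E$ occur. By (b), the test of $y$ does not stop. By (a), its final score exceeds $3h/4$. So $y$ gets a vote in this trial. By (c), the vote is cast in a round that begins with $2^e\le c_y<2^{e+1}$, and $q^I(y)\ge2^e/W$.

In all the rounds that begin with $2^e\le c_y<2^{e+1}$, the item $y$ gets at most $2^e+\Lambda^2$ votes. Indeed, fewer than $2^e$ are cast before the last such round, and at most $\Lambda^2$ in that round. Hence, on $\mathcal E$,
\[
\sum_{(I,h)}\frac{\mathbf 1_A\mathbf 1_{A'}}{q^I(y)}\le W\sum_{e=0}^{\Lambda-1}\frac{2^e+\Lambda^2}{2^e}\le3\Lambda^2W .
\]
Summing \eqref{eq:iw} over the complete trials proves the lemma.
\end{IEEEproof}

\begin{lemma}[{Regret of the base learner}]
\label{lem:base}
Let $U$ be the set of items used by $u$. On $\mathcal E$,
\[
\sum_t\bigl(\mu_t-\ell_t(u_t)\bigr)\le\Lambda G\Bigl(\Lambda S+\frac T\tau\Bigr)+2\Lambda\sum_{y\in U}\Gamma_y .
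\]
\end{lemma}
\begin{IEEEproof}
Cut each segment of $u$ wherever $\lfloor\log_2c_y\rfloor$ changes, where $y$ is the item of the segment and $c_y$ is read at the beginning of each round. Since $c_y$ never decreases, this gives at most $\Lambda$ parts per segment. Cut further at the ends of the blocks. We obtain at most $\Lambda S+T/\tau$ pieces.

Fix a piece $J$, with item $y$. Every interval inside $J$ is a disjoint union of at most $2(\log_2\tau+1)\le\Lambda$ complete windows. Let $I\subseteq J$ be a complete window that maximizes $X_I(y)$, and let $g=X_I(y)$. If $g<G$, then $X_J(y)\le\Lambda G$.

Otherwise, let $h$ be the power of two with $h\le g<2h$. Then $G\le h\le|I|$, so $(I,h)$ is a complete trial. Every interval $J'\subseteq J$ has $X_{J'}(y)\le\Lambda g$. In particular, $X_J(y)\le2\Lambda h$.

We check that $(I,h)$ is a miss for $y$. Property (a) is clear. A prefix of $I$ is the complement in $I$ of a suffix, so its sum is at least $g-\Lambda g\ge-(2\Lambda-1)h$. This is (b). Property (c) holds because of the cuts. Property (d) holds because $q^I(y)\le v_{I,h}\le\Lambda/n_h$ by Lemma \ref{lem:few}.

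Different pieces give different misses, and the lemma follows by summing over the pieces.
\end{IEEEproof}

\subsection{Putting the Bounds Together}
Substituting Lemmas \ref{lem:test}, \ref{lem:gain}, \ref{lem:miss} and \ref{lem:base} in \eqref{eq:split}, we obtain
\begin{align*}
R(u)\le{}&\Lambda G\Bigl(\Lambda S+\frac T\tau\Bigr)+\frac{12r\Lambda^4G}{b}(K+\E V)\\
&+\frac{GB}{24}-\frac{G\,\E V}{24\Lambda^3}+\Lambda GB+O(r\Lambda).
\end{align*}
By the choice of $b$, we have $12r\Lambda^4/b=1/(24\Lambda^3)$. So the two terms containing $\E V$ cancel. Since $B\le S+T/\tau$, $r\Lambda\le G$ and $\tau\ge G^2/(2\cdot10^4b\Lambda^3)$, what remains is
\[
R(u)=O\Bigl(\Lambda^2G(S+K)+\frac{\Lambda^{11}rT}{G}\Bigr)=O\Bigl(\Lambda^7\sqrt{r(S+K)T}\Bigr).
\]
This completes the proof of Theorem \ref{thm:upper}.

\section{Proof of Theorem \ref{thm:lower}}
\label{sec:p2}
We use \cite[Theorem 5.1]{ACFS}. It states that, for $k\ge2$ items and $m$ rounds, there is a distribution on loss sequences under which every algorithm has expected regret at least $\frac1{20}\min\{\sqrt{km},m\}$ against the best item.

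Take $s\le T$ consecutive periods of length $m=\lfloor T/s\rfloor$, and give loss 0 to all items in the leftover rounds. In each period, use an independent copy of this distribution on the first $k$ items. Give loss 1 to the other items. Recommending one of these other items reveals nothing, and is no better than recommending item 1 and ignoring the result. Earlier periods are independent of the current one. Hence the expected regret against the benchmark that takes the best of the first $k$ items in each period is at least
\[
\frac s{20}\min\{\sqrt{km},m\}\ge\frac1{40}\min\{\sqrt{skT},T\}.
\]
This holds even if the recommender knows the periods.

Both choices $(s,k)=(S,r)$ and $(s,k)=(r,K)$ give benchmarks in $\mathcal U(S,r)$. Since $\max\{S,K\}\ge(S+K)/2$ and $40\sqrt2<60$, one of them gives the claimed bound on average over the losses. Hence it holds for some fixed losses.

\section{Proof of Theorem \ref{thm:adaptive}}
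\label{sec:p3}
Take $S$ periods of length $m=\lfloor T/S\rfloor\ge K$, and give loss 0 to all items in the leftover rounds. Let
\[
k=\Bigl\lceil\frac{8m}{K-1}\Bigr\rceil\le\frac{10m}K\le\frac m8,\qquad\Delta^2=\frac1{16k\sqrt S}.
\]
The adversary draws $y$ uniformly from $[K-1]$, and draws independent uniform signs $\sigma_1,\dots,\sigma_S$. The benchmark uses item $y$ in the periods with $\sigma_s=1$, and item $K$ in the others.

All losses are independent fair bits, with one exception. In period $s$, the loss of $y$ is a bit of mean $1/2-\sigma_s\Delta$ for as long as $y$ has been recommended fewer than $k$ times in that period. Call a period {\it capped} if $y$ is recommended at least $k$ times in it.

Fix $y$, and compare this process with the null process in which all losses are fair bits. In both, the observations are the same function of an $S\times k$ table and of independent randomness. Row $s$ of the table supplies the first $k$ observations of $y$ in period $s$. Averaging over the signs, the chi-square divergence of the table from a table of fair bits is
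\[
\left(\frac{(1+4\Delta^2)^k+(1-4\Delta^2)^k}{2}\right)^S-1\le\cosh(4\Delta^2k)^S-1\le e^{8S\Delta^4k^2}-1=e^{1/32}-1 .
\]
So the total variation distance between the two laws of the observations is at most $\frac12\sqrt{e^{1/32}-1}\le\frac18$.

In any period, at most $m/k\le(K-1)/8$ items are recommended $k$ or more times. The null process does not depend on $y$, so under it the expected number of capped periods, averaged over $y$, is at most $S/8$. Under the true process, it is therefore at most $S/4$. Hence the expected number of periods that have $\sigma_s=1$ and are not capped is at least $S/4$.

It follows that the expected loss of the benchmark is at most $Sm/2-\Delta mS/4$. The recommender sees at most $k$ biased losses per period, so its expected loss is at least $Sm/2-\Delta kS$. The difference is at least
\[
\frac{\Delta mS}8\ge\frac{S^{1/4}\sqrt{KSm}}{32\sqrt{10}}\ge\frac{S^{1/4}\sqrt{KT}}{150},
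\]
where we used $k\le10m/K$ and $Sm\ge T/2$.

\section{Conclusion}
\label{sec:con}
We have found the minimax regret of adversarial bandits with long-term memory up to logarithmic factors, for losses fixed in advance. The number of segments and the size of the catalog add, and the only information that users need to share is a popularity count for each item.

Several questions remain. The constants and the power of the logarithm in Theorem \ref{thm:upper} are large, and we have not tried the algorithm on data. The algorithm needs upper bounds on $S$ and $r$, and we have not studied the cost of not knowing them. For adaptive losses, Theorem \ref{thm:adaptive} rules out the rate of Theorem \ref{thm:upper} but does not identify the correct one. Finally, it would be useful to tolerate users who cast false votes, as in \cite{AK}.

\appendix
\subsection{Proof of Lemma \ref{lem:track}}
\label{app:track}
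Let $H=\sum_j\eta_j$. Each channel contributes $32\Lambda b/G$ to this sum, and the extra slot contributes less. Hence $H\le32\Lambda^3b/G$, and
\begin{equation}
\label{eq:H}
12H\tau\le G/16 .
\end{equation}

Write $z_j=\eta_j(\hat m-\hat\ell_j)$. Since $\hat\ell_j\le1/(2\eta_j)$, we have $z_j\ge-1/2$. So all weights remain at least 1. Also, $\sum_jw_jz_j=0$ by the definition of $p_j$, so each update raises the total weight by exactly the number of slots. The total weight is therefore at most $T(T+1)\le e^\Lambda$. By \eqref{eq:update}, for every slot $j$,
\begin{equation}
\label{eq:prod}
\prod_{t\in J}(1+z_{j,t})\le e^\Lambda .
\end{equation}

Now fix a round, and condition on all that precedes its Step 2. Let $a_j$ be the mean loss of slot $j$, and let $a=\sum_jp_ja_j$ be the mean loss of the learner. Slot $j$ is used with probability $\pi_j=p_j/3$. We have $0\le\hat m\le3$, and
\[
1\ge\E\hat m=\sum_j\frac{p_ja_j\pi_j}{\pi_j+2\eta_j}\ge a-6H .
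\]
In particular, $\E\hat m^2\le3$. Since the losses lie in $[0,1]$,
\[
\E\bigl[\hat\ell_j+2\eta_j\hat\ell_j^2\bigr]\le a_j\left(\frac{\pi_j}{\pi_j+2\eta_j}+\frac{2\eta_j\pi_j}{(\pi_j+2\eta_j)^2}\right)\le a_j .
\]
For $z\ge-1/2$ we have $1/(1+z)\le1-z+2z^2$. Moreover, $z_j^2\le\eta_j^2(\hat m^2+\hat\ell_j^2)$. Therefore
\[
\E\frac1{1+z_j}\le1-\eta_j(a-6H-a_j)+6\eta_j^2\le e^{-\eta_j(a-a_j-12H)},
\]
where the last step uses $\eta_j\le H$.

It follows that
\[
\prod_{t\in J}\frac{e^{\eta_j(a_t-a_{j,t}-12H)}}{1+z_{j,t}}
\]
has expectation at most 1. By Markov's inequality, this product is at most $e^\Lambda$ with probability at least $1-e^{-\Lambda}$. In that case, \eqref{eq:H} and \eqref{eq:prod} give
\[
\sum_{t\in J}(a_t-a_{j,t})\le12H\tau+\frac{2\Lambda}{\eta_j}\le\frac G{16}+\frac h{16}\le\frac h8 .
\]

\subsection{Proof of Lemma \ref{lem:test}}
\label{app:test}
Let $m=|I|$ and $\rho=\rho_{m,h}$. While the test runs, the increment of its score at a visit $t\in I$ has conditional mean $\mu_t-\ell_t(y)$. It has absolute value at most $2/\rho$, and conditional second moment at most $4/\rho$. So the score minus $X_J(y)$, frozen when the test stops, is a martingale. Its increments are at most $3/\rho$ in absolute value, and its total conditional variance is at most $4m/\rho$.

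Freedman's inequality \cite{Freedman} states that a martingale started at 0, with increments bounded by $\beta$ and total conditional variance at most $\sigma^2$, reaches absolute value $x$ with probability at most $2\exp(-x^2/(2\sigma^2+2\beta x/3))$. Taking $x=h/4$ and using $h\le m$, the probability is at most
\[
2\exp\Bigl(-\frac{\rho h^2}{136m}\Bigr)\le2e^{-\Lambda}.
\]
This proves the first claim.

For the second claim, note that the final score is at least $-2\Lambda h-2/\rho$. By optional stopping, the contribution of this test to $C_{test}$ is at most
\[
\frac\rho2\Bigl(2\Lambda h+\frac2\rho\Bigr)=\rho\Lambda h+1\le\frac{288\Lambda^2m}{h}.
\]
This also holds if the window is left incomplete. A trial has $bh/G$ tests, a block contains at most $\tau/m$ trials of the channel $(m,h)$, and there are fewer than $\Lambda^2$ channels. So each block contributes at most $288\Lambda^4b\tau/G\le\Lambda G$.

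\begin{thebibliography}{99}
\bibitem{BW} O. Bousquet and M. K. Warmuth, ``Tracking a small set of experts by mixing past posteriors,'' {\it J. Mach. Learn. Res.}, vol. 3, 2002.
\bibitem{KAW} W. M. Koolen, D. Adamskiy, and M. K. Warmuth, ``Putting Bayes to sleep,'' in {\it NeurIPS}, 2012.
\bibitem{HPT} M. Herbster, S. Pasteris, and L. Tse, ``Online multitask learning with long-term memory,'' in {\it NeurIPS}, 2020.
\bibitem{ACFS} P. Auer, N. Cesa-Bianchi, Y. Freund, and R. E. Schapire, ``The nonstochastic multiarmed bandit problem,'' {\it SIAM J. Comput.}, vol. 32, 2002.
\bibitem{ZLDW} K. Zheng, H. Luo, I. Diakonikolas, and L. Wang, ``Equipping experts/bandits with long-term memory,'' in {\it NeurIPS}, 2019.
\bibitem{Azizi} M. Azizi, T. Duong, Y. Abbasi-Yadkori, A. Gy\"orgy, C. Vernade, and M. Ghavamzadeh, ``Non-stationary bandits and meta-learning with a small set of optimal arms,'' arXiv:2202.13001, 2022.
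\bibitem{AK} B. Awerbuch and R. Kleinberg, ``Competitive collaborative learning,'' {\it J. Comput. Syst. Sci.}, vol. 74, 2008.
\bibitem{Lee} C.-W. Lee, Q. Liu, Y. Abbasi-Yadkori, C. Jin, T. Lattimore, and C. Szepesv\'ari, ``Context-lumpable stochastic bandits,'' arXiv:2306.13053, 2023.
\bibitem{LZ} C. Lu and Z. Zhang, ``Optimal online regret for context-lumpable bandits,'' arXiv:2610.18258, 2026.
\bibitem{BD} K. Barman and O. Dabeer, ``Analysis of a collaborative filter based on popularity amongst neighbors,'' arXiv:1006.1772, 2010.
\bibitem{Clarkson} K. L. Clarkson, ``Las Vegas algorithms for linear and integer programming when the dimension is small,'' {\it J. ACM}, vol. 42, 1995.
\bibitem{GSV} P. Gaillard, G. Stoltz, and T. van Erven, ``A second-order bound with excess losses,'' in {\it COLT}, 2014.
\bibitem{HW} M. Herbster and M. K. Warmuth, ``Tracking the best expert,'' {\it Machine Learning}, vol. 32, 1998.
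\bibitem{Neu} G. Neu, ``Explore no more: Improved high-probability regret bounds for non-stochastic bandits,'' in {\it NeurIPS}, 2015.
\bibitem{Lattimore} T. Lattimore, ``The Pareto regret frontier for bandits,'' in {\it NeurIPS}, 2015.
\bibitem{DGS} A. Daniely, A. Gonen, and S. Shalev-Shwartz, ``Strongly adaptive online learning,'' in {\it ICML}, 2015.
\bibitem{AGO} P. Auer, P. Gajane, and R. Ortner, ``Adaptively tracking the best bandit arm with an unknown number of distribution changes,'' in {\it COLT}, 2019.
\bibitem{PR} B. Peng and A. Rubinstein, ``Near optimal memory-regret tradeoff for online learning,'' in {\it FOCS}, 2023.
\bibitem{Freedman} D. A. Freedman, ``On tail probabilities for martingales,'' {\it Ann. Probab.}, vol. 3, 1975.
\end{thebibliography}

\end{document}
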